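\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
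\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\divisor}{\operatorname{div}}
\newcommand{\dlog}{\operatorname{dlog}}

\title[Minimal volume of stable pairs with a complete flag]
{The Minimal Volume of Stable Pairs with a Complete Flag of Non-klt Centers in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq2$, we prove that an $n$-dimensional stable pair with reduced boundary and a complete flag of non-klt centers has volume at least $1/\bigl((3^n-2)\,2^{n-1}3^{n(n-1)/2}\bigr)$. For standard coefficients the optimal bound is $2^{-n}3^{-n(n+1)/2}$. Each bound is attained by exactly one pair. Granted finite generation of log canonical rings, the first number is also the smallest accumulation point of order $\omega^{n-1}$ of the volumes of normal stable $n$-folds.
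\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\bC$. By a \emph{stable pair} we mean a normal projective log canonical pair $(X,B)$ with $K_X+B$ ample. Let $\Vol(n,\cC)$ be the set of volumes $(K_X+B)^n$ of $n$-dimensional stable pairs with coefficients in $\cC$. We consider the coefficient sets $\{0\}$, $\{0,1\}$, and the set of \emph{standard coefficients}
\[
\Phi:=\{1-\tfrac1r\mid r\in\bZ_{\geq1}\}\cup\{1\}.
\]

These volume sets are well ordered \cite{Ale94,HMX14}, and a basic problem of explicit birational geometry is to find the least volume in a given geometric class. For surfaces, the least volume is $\frac1{462}$ when the boundary is reduced and nonzero \cite{AL19a,LS23}. It is $\frac1{825}$ when the boundary is zero and the surface is not klt \cite{LL23}. In higher dimensions, Totaro \cite{Tot24} and Esser--Totaro \cite{ET23} constructed examples of very small volume and conjectured them to be optimal.

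The order structure of the volume sets singles out a further class. Shao \cite{Sha26} discovered that $\Vol(2,\{0\})$ has \emph{infinite accumulation points}, which survive any finite number of passages to the derived set. They arise from surface pairs with a zero-dimensional non-klt center on the reduced boundary. Liu and Shao \cite{LSh26} showed that, for reduced boundaries, the least volume of such a pair is $\frac1{42}$ and that it is attained only once. They also showed that the smallest infinite accumulation point $m_2$ is at most $\frac1{42}$. Their proof uses the known gaps of thresholds on surfaces and Shokurov's classification of exceptional log surfaces.

We use the following version of their hypothesis in dimension $n$. A \emph{complete flag} of $(X,B)$ is a chain of non-klt centers
\[
Z_0\subset Z_1\subset\dots\subset Z_{n-1},\qquad \dim Z_k=k.
\]
Let $\cS'(n,\cC)$ be the set of $n$-dimensional stable pairs with coefficients in $\cC$ that have a complete flag.

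\begin{question}
What is the least volume in $\cS'(n,\cC)$, and what does it say about $\Vol(n,\cC)$?
\end{question}

We answer this for all $n$. Put
\[
s_n:=\prod_{k=1}^n\frac1{2\cdot3^k}=\frac1{2^n\,3^{n(n+1)/2}},\qquad
r_n:=\frac{s_{n-1}}{3^n-2}.
\]
Thus $r_2,r_3,r_4=\frac1{42},\frac1{2700},\frac1{460728}$ and $s_1,s_2,s_3=\frac16,\frac1{108},\frac1{5832}$. Give the variable $x_k$ the degree $2\cdot3^k$, and define $g_k\in\bC[x_0,\dots,x_{k-1}]$ of degree $2\cdot3^k$ by
\[
g_1:=x_0^3,\qquad g_{k+1}:=x_k^2(x_k+g_k).
\]

\begin{theorem}\label{thm:reduced}
Let $n\geq2$ and $(X,B)\in\cS'(n,\{0,1\})$. Then $(K_X+B)^n\geq r_n$. Up to isomorphism exactly one pair attains this bound, namely
\[
X_n:=\{z^2+x_0^2t^2=g_n\}\subset\bP(2,6,\dots,2\cdot3^{n-1},\,3^n-2,\,3^n)
\]
with coordinates $x_0,\dots,x_{n-1},t,z$ and boundary $S_n:=(t=0)$.
\end{theorem}

For $n=2$ this is the bound and the uniqueness statement of \cite{LSh26}. Our proof uses no classification.

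\begin{theorem}\label{thm:standard}
Let $n\geq1$ and $(X,B)\in\cS'(n,\Phi)$. Then $(K_X+B)^n\geq s_n$. Up to isomorphism exactly one pair attains this bound, namely
\[
P_n:=\bP(2,6,\dots,2\cdot3^n),\qquad
\Delta_n:=\tfrac23H_0+\tfrac12\divisor(g_{n+1}),
\]
where $H_0$ is the prime divisor $x_0=0$.
\end{theorem}

For $V\subset\mathbb R$ and an ordinal $\beta$, define $V^{(\beta)}$ as follows: $V^{(0)}=V$, the set $V^{(\beta+1)}$ consists of the accumulation points of $V^{(\beta)}$, and $V^{(\beta)}=\bigcap_{1\leq\gamma<\beta}V^{(\gamma)}$ if $\beta$ is a limit. The infinite accumulation points of $V$ form $V^{(\omega)}$. Our application needs the following statement.
\begin{itemize}
\item[$(\mathrm{FG}_n)$] The log canonical ring of an $n$-dimensional projective lc pair with rational boundary and big log canonical divisor is finitely generated.
\end{itemize}
It is a theorem for $n\leq4$ \cite{Fuj10}. For all $n$ it follows from the main results of the recent preprints \cite{OAI26a,OAI26b}. Theorems~\ref{thm:reduced} and~\ref{thm:standard} do not depend on it.

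\begin{theorem}\label{thm:acc}
Let $n\geq2$ and assume $(\mathrm{FG}_n)$. For $\cC=\{0,1\}$ and $\cC=\Phi$, the set $\Vol(n,\cC)^{(\omega^{n-1})}$ consists exactly of the volumes of the pairs in $\cS'(n,\cC)$. Moreover,
\[
\min\Vol(n,\{0\})^{(\omega^{n-1})}=r_n,\qquad
\min\Vol(n,\Phi)^{(\omega^{n-1})}=s_n.
\]
\end{theorem}

The case $n=2$ gives $m_2=\frac1{42}$ and settles the two questions of \cite{Sha26} recalled in the introduction of \cite{LSh26}.

\medskip
\noindent\textit{Sketch of the proof.}
Section~2 equips each $Z_k$ with a stable pair structure with standard coefficients, using Koll\'ar's theory of residues \cite{Kol16}.

In Section~3 we construct log pluricanonical forms $\sigma_k$ of degree $2\cdot3^k$ that vanish on $Z_{k-1}$ but not on $Z_k$. For $k<n$ they are extended from $Z_k$, in the manner of Eisenstein series. They define a fibration of $X$ by curves. The form $\sigma_n$ is lifted from a general fiber by Kawamata--Viehweg vanishing, as in the work of J.~A.~Chen and M.~Chen on threefolds \cite{CC10}. A Jacobian inequality along the base locus makes this step sharp, and the bound $s_n$ follows.

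In Section~4 the boundary is reduced and the volume is at most $r_n$. The fibers are then rational curves with three special points. This gives an explicit form of degree $2\cdot3^n$, which we prove to be divisible by $\sigma_0^2$. Sections~5 and~6 treat the examples and their uniqueness.

In Section~7 we describe volumes by sets of monomial valuations, following \cite{HMX13}. The order of an accumulation point is then measured by chains of non-klt centers.

\section{Preliminaries}

Our terminology follows \cite{Kol13}. Unless stated otherwise, $(X,B)$ is an $n$-dimensional lc pair with standard coefficients. We write $L:=K_X+B$, and $a(E)$ denotes the log discrepancy of a prime divisor $E$ over $X$. For a log resolution $\pi\colon Y\to X$ we write $L_Y=K_Y+B_Y=\pi^*L$.

\subsection{Pluricanonical forms}

A \emph{form of degree $m$} is a nonzero $\sigma\in(\Omega^n_{\bC(X)})^{\otimes m}$. Put
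\[
D_\sigma:=\divisor_X(\sigma)+mB\sim_\bQ mL,\qquad
\alpha_E(\sigma):=\mult_E\divisor(\sigma)+m.
\]
The integer $\alpha_E(\sigma)$ depends only on the valuation $\ord_E$, and
\[
\ord_E\sigma:=\ord_ED_\sigma=\alpha_E(\sigma)-m\,a(E).
\]
We call $\sigma$ a \emph{section} if $D_\sigma\geq0$. The sections span the log canonical ring. A \emph{cusp form} is a section such that $\Supp D_\sigma$ contains every non-klt center.

We use two standard facts.
\begin{itemize}
\item[(F1)] A nonzero form $\eta=\dlog f_1\wedge\dots\wedge\dlog f_n$ has $\alpha_E(\eta)\geq0$. Suppose that $\ord_Ef_1\neq0$ and $\ord_Ef_i=0$ for $i\geq2$. Then $\alpha_E(\eta)=0$ if and only if $f_2|_E,\dots,f_n|_E$ are algebraically independent.
\item[(F2)] If $\ord_{E'}$ restricts to $c\ord_E$ in a finite extension of function fields, then $\alpha_{E'}=c\,\alpha_E$ on pulled back forms.
\end{itemize}

\begin{lemma}\label{lem:round}
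\begin{enumerate}
\item If $P\subset X$ is a prime divisor and $\ord_P\sigma>0$, then $\ord_P\sigma\geq a(P)$.
\item If $\ord_E\sigma+a(E)>0$ for all prime divisors $E$ on a log resolution $Y$, then $\sigma$ is a cusp form.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a(P)=1/r$, then $\ord_P\sigma\in\frac1r\bZ$. This gives (1), and it gives $D_\sigma\geq0$ in (2). Every non-klt center lies in the image of some $E\subset Y$ with $a(E)=0$, and $\ord_E\sigma>0$ for such $E$.
\end{proof}

\subsection{Adjunction to a flag}

The normalization of a component of $\lfloor B\rfloor$, with the different, is again an lc pair with standard coefficients. A \emph{face} of $(X,B)$ is a pair $(V,B_V)$ obtained by iterating this operation. It is finite over $X$. If $\sigma$ has even degree and $\Supp D_\sigma$ does not contain the image of $V$, then the iterated Poincar\'e residue $\Res_V\sigma$ is defined, and its divisor $D_{\Res_V\sigma}$ is $D_\sigma|_V$.

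Taking strict transforms step by step, we see that a face is birational to a stratum of the coefficient one part of the crepant boundary on any log resolution or dlt modification. This identification respects residues. We need two results of Koll\'ar \cite[Corollary~11 and Proposition~14]{Kol16}, in the following special cases.
\begin{itemize}
\item[(K1)] The non-klt centers of a face $V$ map onto non-klt centers of $X$. Every irreducible component of the preimage in $V$ of a non-klt center of $X$ is either $V$ or a non-klt center of $V$.
\item[(K2)] Let $\sigma$ have even degree and $D_\sigma=0$. On a dlt crepant model of $(X,B)$, the residues of $\sigma$ at any two zero-dimensional strata over the same point of $X$ are equal.
\end{itemize}
By (K1), a complete flag $Z_\bullet$ lifts to faces $V_{n-1},\dots,V_0$, each a face of the preceding one, such that $V_k$ has image $Z_k$. In particular, each $V_k$ has a complete flag.

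Part (2) of the next lemma is a known phenomenon; see \cite{Fuj01,FMM22}. We prove the version that we need.

\begin{lemma}\label{lem:residue}
Let $Z\subset X$ be the image of a face.
\begin{enumerate}
\item If $\sigma$ has even degree and $Z\not\subset\Supp D_\sigma$, then there is a form $\Res_Z\sigma$ on $Z$ whose pullback to every face $V$ with image $Z$ is $\Res_V\sigma$.
\item There is a form $\sigma$ of degree $2$ with $Z\not\subset\Supp D_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may shrink $X$ around the generic point of $Z$.

(1) Assume $D_\sigma=0$, and let $m=\deg\sigma$ and $k=\dim Z$. Choose regular functions $y=(y_1,\dots,y_k)$ on $X$ that restrict to a transcendence basis of $\bC(Z)$, and put $dy=dy_1\wedge\dots\wedge dy_k$. A dlt modification of $X$ restricts to a dlt crepant model of a general fiber of $y$. Apply (K2) to $\sigma/(dy)^m$ on this fiber. It shows that the rational functions $\Res_V\sigma/(dy)^m$, for all faces $V$ with image $Z$, take one and the same value at all points over a general point of $Z$. Hence they come from a single rational function on $Z$.

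(2) Let $\sigma$ be a form of least positive degree $e$ with $Z\not\subset\Supp D_\sigma$, and assume $D_\sigma=0$. Let $\tilde X$ be the normalization of $X$ in the field obtained by adjoining a root $\eta=\sigma^{1/e}$. By minimality, $\tilde X\to X$ is cyclic of degree $e$. Its ramification index is $r$ along a divisor of coefficient $1-1/r$, and $1$ along $\lfloor B\rfloor$. So the crepant boundary on $\tilde X$ is reduced, and $D_\eta=0$. Faces lift step by step to $\tilde X$, so some $\tilde Z$ over $Z$ is the image of a face.

Let $I\subset\mu_e$ be the inertia group of $\tilde Z$. The map $\tilde X/I\to X$ is \'etale at the generic point of the image of $\tilde Z$, and $\eta^{|I|}$ descends to $\tilde X/I$. Hence $|I|L$ is Cartier at the generic point of $Z$, so $I=\mu_e$. Thus $\mu_e$ acts trivially on $\tilde Z$ and permutes the faces over it. But $\zeta\in\mu_e$ multiplies $\eta^2$ by $\zeta^2$. By (1), $\zeta^2=1$, and so $e\leq2$.
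\end{proof}

\begin{lemma}\label{lem:center}
Let $(X,B)\in\cS'(n,\Phi)$ and let $Z^\nu$ be the normalization of $Z=Z_k$. There is a boundary $B_Z$ such that $(Z^\nu,B_Z)\in\cS'(k,\Phi)$ and the following hold.
\begin{enumerate}
\item For every form $\theta$ of even degree on $Z^\nu$, there is a form $\hat\theta$ of the same degree on $X$ with $Z\not\subset\Supp D_{\hat\theta}$ and $D_{\hat\theta}|_{Z^\nu}=D_\theta$.
\item The preimage in $Z^\nu$ of a non-klt center $Z'\subsetneq Z$ of $(X,B)$ is a union of non-klt centers of $(Z^\nu,B_Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\sigma$ as in Lemma~\ref{lem:residue}(2), and put $2B_Z:=D_\sigma|_{Z^\nu}-\divisor(\Res_Z\sigma)$. The finite map $(V_k,B_{V_k})\to(Z^\nu,B_Z)$ is then crepant. By (F2), the log discrepancy of a prime divisor on $Z^\nu$ is that of a prime divisor on $V_k$ divided by a ramification index. So $B_Z$ has standard coefficients. The pair is stable, and non-klt centers of $V_k$ map onto non-klt centers of $Z^\nu$. This gives the flag and, by (K1), statement (2).

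For (1), write $\theta=f\cdot(\Res_Z\sigma)^{m/2}$, lift $f$ to a unit $\hat f\in\cO_{X,Z}$, and put $\hat\theta=\hat f\sigma^{m/2}$.
\end{proof}

\subsection{A degree estimate}

\begin{lemma}\label{lem:degree}
Let $L$ be an ample $\bQ$-divisor on a normal projective variety $V$ of dimension $k\geq1$. Let $D_0\sim_\bQ2L$ and $D_i=3^iD_0+\divisor(j_i)$, $1\leq i\leq k$, be effective. If $(j_1,\dots,j_k)\colon V\dashrightarrow\bA^k$ is dominant of degree $e$, then $L^k\geq e\,s_k$. If equality holds, then $D_0,\dots,D_k$ have no common point.
\end{lemma}

\begin{proof}
For divisible $\ell$, the Cartier divisors $(\ell/3^i)D_i$ span a linear system whose map has degree $e\prod_{i=1}^k(\ell/3^i)$. On the normalized blow-up of its base ideal, write the pullback of $\ell D_0$ as $H=M+F$, with $M$ free and relatively ample and $F\geq0$. Then
\[
(2\ell)^k(L^k-e\,s_k)=H^k-M^k=\sum_{i=0}^{k-1}H^i\cdot M^{k-1-i}\cdot F\geq0.
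\]
A component of $F$ with $i$-dimensional image in $V$ makes the $i$-th term positive.
\end{proof}

\section{A lower bound for standard coefficients}

In Sections 3--6 we put $N:=3^n$.

\subsection{Extension of cusp forms}

On the point $Z_0$, every form is a cusp form. We put $Z_{-1}=\emptyset$ and $Z_n=X$.

\begin{proposition}\label{prop:extend}
Let $(X,B)\in\cS'(n,\Phi)$ and $k<n$. If $(Z_k^\nu,B_{Z_k})$ has a cusp form $\theta$ of even degree $m\geq2$, then $(X,B)$ has a section $\sigma$ of degree $m$ such that $\Supp D_\sigma$ contains $Z_{k-1}$ but not $Z_k$.
\end{proposition}

\begin{proof}
Put $Z=Z_k$. Choose a log resolution $\pi\colon Y\to X$ of $(X,B)$ and of the ideal of $Z$, such that every non-klt center is the image of a component of $B_Y^{=1}$. Write $B_Y^{=1}=T+T'$, where $T$ collects the components mapping into $Z$. Since $\pi^{-1}(Z)$ is a divisor having normal crossings with $B_Y$, no stratum of $T'$ maps into $Z$. Put
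\[
\cF:=\cO_Y\bigl(K_Y+T+T'+\lceil(m-1)L_Y\rceil\bigr).
\]
A form $\sigma$ of degree $m$ is a rational section of $\cF$, with divisor $\lceil\pi^*D_\sigma-B_Y^{<1}\rceil$. As in Lemma~\ref{lem:round}, the nonzero elements of $H^0(\cF)$ are sections of $(X,B)$.

We apply the Ambro--Fujino theorems \cite[Theorem~6.3]{Fuj11} to $\cF(-T)$. They say that $H^1(X,\pi_*\cF(-T))=0$, and that every associated point of $R^1\pi_*\cF(-T)$ is the generic point of $X$ or of the image of a stratum of $T'$. So the connecting map $\pi_*(\cF|_T)\to R^1\pi_*\cF(-T)$ vanishes, and $H^0(Y,\cF)\to H^0(T,\cF|_T)$ is surjective.

We now define a section of $\cF|_T$. On the components that do not dominate $Z$, take zero. On a component $E$ that dominates $Z$, take $\hat\theta|_E$, with $\hat\theta$ from Lemma~\ref{lem:center}. If $p\colon E\to Z^\nu$ is the induced map, then the divisor of $\hat\theta|_E$ is integral and at least $p^*D_\theta-B_Y^{<1}|_E$. Hence it is effective.

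Let $W$ be a component of $E\cap E'$ for another component $E'$ of $T$. If $W$ does not dominate $Z$, then $W\subset\Supp p^*D_\theta$ by Lemma~\ref{lem:center}(2). Since $W$ is not a component of $B_Y^{<1}|_E$, the section $\hat\theta|_E$ vanishes on $W$. If $W$ dominates $Z$, then the sections on $E$ and $E'$ agree on $W$, because $\hat\theta$ is a regular section of $\cF$ over the generic point of $Z$.

So these sections glue. A lift $\sigma\in H^0(\cF)$ has $\ord_E\sigma=0$ on the components of $T$ that dominate $Z$, and $\ord_E\sigma\geq1$ on the others.
\end{proof}

\subsection{A fibration by curves}

\begin{notation}\label{not:fib}
Let $(X,B)$ be stable, and let $\sigma_0,\dots,\sigma_{n-1}$ be sections with $\deg\sigma_i=2\cdot3^i$. Put $D_i:=D_{\sigma_i}$ and $j_i:=\sigma_i/\sigma_0^{3^i}$. Assume that $j_1,\dots,j_{n-1}$ are algebraically independent. We abbreviate
\[
dj:=dj_1\wedge\dots\wedge dj_{n-1},\qquad \dlog j:=\dlog j_1\wedge\dots\wedge\dlog j_{n-1}.
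\]
Let $\pi\colon Y\to X$ be a log resolution of $(X,B+\sum D_i)$ on which $j=(j_1,\dots,j_{n-1})$ is a morphism to $(\bP^1)^{n-1}$. Put $G:=\pi^*D_0$. Let $M_i$ be a general fiber of $j_i$. It is linearly equivalent to the polar divisor of $j_i$, which is at most $3^iG$.

Let $C$ be a component of the smooth curve $M_1\cap\dots\cap M_{n-1}$; for $n=1$, let $C=X$. The \emph{$G$-points} of $C$ are its points on $\Supp G$. The \emph{$B$-points} are its other points on $\Supp\pi_*^{-1}B$. Both kinds are called \emph{special}.
\end{notation}

\begin{lemma}\label{lem:curve}
\begin{enumerate}
\item The divisor $\bigl(B_Y+\frac{N-1}2G\bigr)|_C$ is supported at the special points. Its coefficient is at least $1$ at a $G$-point. At a $B$-point it is the corresponding coefficient of $B$.
\item There is a $G$-point, and $2g(C)-2+\#\{\text{special points}\}\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
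The functions $j_i$ are regular on $X\setminus\Supp D_0$. So an exceptional divisor not contained in $\Supp G$ does not dominate $(\bP^1)^{n-1}$, and it misses $C$.

Let $E$ be a component of $G$ meeting $C$. The functions $j_i$ are units along $E$, with algebraically independent restrictions. Work near the generic point of $\pi(E)$, and let $f$ be an equation of a Cartier multiple of $D_0$. By (F1), the form $\eta=\dlog f\wedge\dlog j$ has $\alpha_E(\eta)=0$. On $X$ it has at most simple poles, all on $\Supp\sum D_i$. Lemma~\ref{lem:round}(1) therefore gives $D_\eta+\sum D_i\geq0$. Taking $\ord_E$, we obtain
\[
a(E)\leq\sum_{i=0}^{n-1}\ord_E\sigma_i=\sum_{i=0}^{n-1}3^i\ord_E\sigma_0=\frac{N-1}2\mult_EG.
\]
This proves (1).

For (2), note that $G\cdot C=2L_Y\cdot C>0$. Also $0<L_Y\cdot C=2g(C)-2+B_Y\cdot C$, and the coefficients of $B_Y$ are at most $1$.
\end{proof}

\begin{proposition}\label{prop:cusp}
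In Notation~\ref{not:fib}, the pair $(X,B)$ has a cusp form of degree $2N$.
\end{proposition}

\begin{proof}
Consider
\[
J:=K_Y+\Bigl\lceil L_Y+\frac{N+1}2G\Bigr\rceil+\sum_{i=1}^{n-1}M_i.
\]
By Kawamata--Viehweg vanishing, $J-\sum_{i\in I}M_i$ has no higher cohomology for any $I$. The Koszul complex shows that $H^0(Y,J)\to H^0(C,J|_C)$ is surjective. We have
\[
J|_C\sim2K_C+\Bigl\lceil B_Y+\frac{N+1}2G\Bigr\rceil\Big|_C.
\]
By Lemma~\ref{lem:curve}, the last term is effective, with coefficient at least $2$ at the $G$-points and $1$ at the $B$-points. If $C$ is rational, its degree is thus at least $4$. So $H^0(C,J|_C)\neq0$ in every genus, and $H^0(Y,J)\neq0$.

Replace each $M_i$ by the polar divisor of $j_i$, and note that $\frac{N+1}2+\sum_{i=1}^{n-1}3^i=N-1$. We obtain a form $\xi$ of degree $2$ such that all coefficients of $\divisor_Y(\xi)+B_Y+(N-1)G$ exceed $-1$. For $\sigma:=\xi\sigma_0^{N-1}$ this divisor is $\pi^*D_\sigma-B_Y$. So $\sigma$ is a cusp form by Lemma~\ref{lem:round}(2).
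\end{proof}

\subsection{Adapted systems}

\begin{definition}
An \emph{adapted system} for a complete flag consists of sections $\sigma_0,\dots,\sigma_n$ such that $\deg\sigma_k=2\cdot3^k$ and $\Supp D_{\sigma_k}$ contains $Z_{k-1}$ but not $Z_k$.
\end{definition}

Given such $\sigma_0,\dots,\sigma_k$, the function $j_k=\sigma_k/\sigma_0^{3^k}$ is regular near $Z_0$, zero on $Z_{k-1}$, and nonzero on $Z_k$. By induction, $j_1,\dots,j_k$ are algebraically independent on $Z_k$, hence also on $X$. The residues of $\sigma_0,\dots,\sigma_{n-1}$ form an adapted system on the face $V_{n-1}$.

\begin{theorem}\label{thm:lower-standard}
Every $(X,B)\in\cS'(n,\Phi)$ has an adapted system in which $\sigma_n$ is a cusp form. Moreover,
\begin{equation}\label{eq:chain}
2N\cdot L^n\geq L^{n-1}\cdot Z_{n-1}\geq s_{n-1},
\end{equation}
and hence $L^n\geq s_n$.
\end{theorem}

\begin{proof}
We use induction on $n$. By Lemma~\ref{lem:center}, each $Z_k^\nu$ with $k<n$ has a cusp form of degree $2\cdot3^k$. Proposition~\ref{prop:extend} gives $\sigma_0,\dots,\sigma_{n-1}$, and Proposition~\ref{prop:cusp} gives $\sigma_n$. The first inequality holds because $D_{\sigma_n}\geq Z_{n-1}$. The second is the induction hypothesis for $V_{n-1}$, where $s_0=1$.
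\end{proof}

\section{A lower bound for reduced boundaries}\label{sec:reduced}

Throughout this section, $n\geq2$, $(X,B)\in\cS'(n,\{0,1\})$, and
\begin{equation}\label{eq:small}
L^n\leq r_n=\frac{s_{n-1}}{N-2}.
\end{equation}
We fix an adapted system and use Notation~\ref{not:fib}. Put $S:=Z_{n-1}$ and $K:=\bC(j_1,\dots,j_{n-1})$. A prime divisor on $X$ is \emph{horizontal} if it is not a component of $D_0$ and it dominates $\bA^{n-1}$ under $j$. The divisor $S$ is horizontal.

\subsection{The generic fiber}

\begin{lemma}\label{lem:fiber}
There are $\lambda\in\bC(X)$, $\varphi,q\in K^*$ and $\epsilon\in\{0,1\}$ with the following properties.
\begin{enumerate}
\item $\bC(X)$ is the quadratic extension of $K(\lambda)$ generated by $\sqrt{q\lambda^\epsilon(1-\lambda)}$.
\item $\sigma_0=(dj\wedge d\lambda)^2/\bigl(\varphi\lambda^2(1-\lambda)\bigr)$.
\item The horizontal part $\Theta$ of $\divisor_X(\lambda)$ is effective and contains $S$. If $\epsilon=1$, then $\Theta=2S$.
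\item $L^{n-1}\cdot\Theta\geq2s_{n-1}$. If equality holds, then $D_0,\dots,D_{n-1}$ have no common point on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisors $L_Y$ and $M_i$ are nef, and $2\cdot3^iL_Y-M_i$ is $\bQ$-linearly equivalent to an effective divisor. So $L^n\geq s_{n-1}L_Y\cdot M_1\cdots M_{n-1}$, and \eqref{eq:small} gives
\[
N\,L_Y\cdot M_1\cdots M_{n-1}\leq\frac N{N-2}<2.
\]
Since $B$ is reduced, Lemma~\ref{lem:curve} gives, for every component $C$,
\[
N\,L_Y\cdot C=\Bigl(K_Y+B_Y+\frac{N-1}2G\Bigr)\cdot C\geq2g(C)-2+\#\{\text{special points}\}\geq1.
\]
Hence the general fiber of $j$ is irreducible. It has a $G$-point, and a $B$-point on $S$. It is therefore rational, with exactly three special points. Put $\epsilon=1$ if two of them are $G$-points, and $\epsilon=0$ if two are $B$-points.

The generic fiber has a unique involution that exchanges the two special points of the same kind and fixes the third. By uniqueness it is defined over $K$. The $B$-points, the $G$-points and the second fixed point give three $K$-rational points of the quotient. Let $\lambda$ be the coordinate that sends them to $0$, $\infty$ and $1$. The branch points are $\{0,1\}$ if $\epsilon=1$, and $\{1,\infty\}$ if $\epsilon=0$. This proves (1) and (3). Since $\Theta$ has degree two over $\bA^{n-1}$, Lemma~\ref{lem:degree} applied to its normalized components gives (4).

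Compare $\sigma_0$ with $\vartheta=(dj\wedge d\lambda)^2/(\lambda^2(1-\lambda))$ on the generic fiber. Both have $\alpha=2$ at the non-special points and $\alpha=0$ at the $B$-points. If $\epsilon=1$, then $\alpha(\sigma_0)\geq1=\alpha(\vartheta)$ at the $G$-points. If $\epsilon=0$, there is only one $G$-point. In either case $\sigma_0/\vartheta$ is constant on the generic fiber, which is (2).
\end{proof}

We introduce forms $z,z'$ of degree $N$ and forms $\tau,F$ of degree $2N$:
\begin{align*}
z&:=\sigma_0^{(N-1)/2}\,dj\wedge\dlog\lambda,&
z'&:=-\sigma_0^{(N-1)/2}\,dj\wedge\dlog(1-\lambda),\\
\tau&:=zz',&F&:=\varphi\,\sigma_0^N.
\end{align*}
Then $z'=z\lambda/(1-\lambda)$, and Lemma~\ref{lem:fiber}(2) gives
\begin{equation}\label{eq:identities}
z^2=(1-\lambda)F,\qquad\tau=\lambda F,\qquad F=z^2+\tau=z(z+z').
\end{equation}

Let $h\in\bC[j_1,\dots,j_{n-1}]$ be a squarefree polynomial equal to $q/\varphi^{1+\epsilon}$ modulo squares. By Lemma~\ref{lem:fiber}(1) and \eqref{eq:identities},
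\begin{equation}\label{eq:square}
h\,\tau^\epsilon z^2\sigma_0^{-(1+\epsilon)N}\ \text{ is a square in }\bC(X).
\end{equation}
For a prime divisor $P\subset X$, put $\mu_P:=\ord_P\sigma_0$. All orders along $P$ are integers because $B$ is reduced. So
\begin{equation}\label{eq:parity}
\ord_Ph+\epsilon\ord_P\tau\equiv(1+\epsilon)\mu_P\pmod 2.
\end{equation}

\subsection{Orders of vanishing}

A prime divisor $P\subset X$ defines a valuation $\nu_P\geq0$ on $\bC[x_0,\dots,x_{n-1}]$. For homogeneous $Q$ we put $\nu_P(Q)=\ord_PQ(\sigma_0,\dots,\sigma_{n-1})$, and in general we take the minimum over the homogeneous parts. Equivalently, choose a form $\eta$ of degree one with $\ord_P\eta=0$, and map $X\times\bG_m\dashrightarrow\bA^n$ by
\begin{equation}\label{eq:cone}
x_i=\sigma_i\cdot(u/\eta)^{2\cdot3^i},
\end{equation}
where $u$ is the coordinate of $\bG_m$. Then $\nu_P$ is the restriction of $\ord_{P\times\bG_m}$.

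Thus $\nu_P$ is trivial if $P$ is horizontal, and we put $A_P:=0$. Otherwise $\nu_P=c\ord_E$ for an integer $c\geq1$ and a divisor $E$ over $\bA^n$, and we put $A_P:=c\cdot a(E,\bA^n,0)$.

The pair $(\bA^n,(x_0=0))$ is plt. Hence $A_P\geq\mu_P$, with equality only if $\nu_P=\mu_P\ord_{x_0}$. We call $P$ \emph{principal} if $A_P=\mu_P\geq1$.

\begin{lemma}\label{lem:jacobian}
For every $P$, both $\ord_Pz$ and $\ord_Pz'$ are at least $A_P-1$. In particular, $\ord_P\tau\geq2A_P-2$.
\end{lemma}

\begin{proof}
Let $f$ be $\lambda$ or $1-\lambda$. By \eqref{eq:cone}, on $X\times\bG_m$ we have
\[
dx_0\wedge\dots\wedge dx_{n-1}\wedge\dlog f=\pm2\,x_0^{(N-1)/2}\dlog u\wedge dj\wedge\dlog f.
\]
Compute $\alpha$ of both sides along $P\times\bG_m$. The right side gives $\ord_Pz+a(P)$ or $\ord_Pz'+a(P)$. As $a(P)\leq1$, it suffices to show that the left side gives at least $A_P$.

If $\nu_P$ is trivial, this is (F1). Otherwise, take local coordinates $y_i$ at the generic point of $E=(y_1=0)$. Then $dx_0\wedge\dots\wedge dx_{n-1}$ is a unit times $y_1^{a(E,\bA^n,0)}\bigwedge_i\dlog y_i$, and (F1) applies again.
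\end{proof}

\begin{lemma}\label{lem:principal}
If $P$ is principal, then $\mu_P=1$ and $\ord_P\tau\geq1$.
\end{lemma}

\begin{proof}
Let $\nu_\infty$ be the monomial valuation of $K$ with $\nu_\infty(j_i)=-3^{i-1}$. It is divisorial, with value group $\bZ$. Its residue field is generated by the functions $j_i/j_1^{3^{i-1}}$, $i\geq2$. Since $P$ is principal, $\ord_P|_K=3\mu_P\nu_\infty$.

By Lemma~\ref{lem:fiber}(2), the residue of $\sigma_0$ along $S$ is a constant multiple of $(dj)^2/\varphi$. Let $E$ be a divisor over the normalization of $S$ whose valuation restricts to a positive multiple of $\nu_\infty$. The function $j_1$ has a pole along $E$, so $\ord_E(D_0|_S)>0$. Hence $\alpha_E(\Res_S\sigma_0)>0$. By (F2),
\[
0<2\sum_{i=1}^{n-1}\nu_\infty(j_i)-\nu_\infty(\varphi)=1-\frac N3-\nu_\infty(\varphi).
\]
Thus $\nu_\infty(\varphi)\leq-N/3$, and $\ord_PF=\mu_P\bigl(N+3\nu_\infty(\varphi)\bigr)\leq0$.

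On the other hand, $F=z(z+z')$, and both factors have order at least $\mu_P-1$. So $\mu_P=1$ and $\ord_Pz=\ord_PF=0$. It follows that $\ord_P\lambda=\ord_P\tau\geq0$.

Suppose that $\ord_P\lambda=0$. We have $z=\sigma_0\cdots\sigma_{n-1}\dlog j\wedge\dlog\lambda$, and $\ord_P\sigma_i=0$ for $i\geq1$. So $\alpha_P(\dlog j\wedge\dlog\lambda)=a(P)-1\leq0$. By (F1), $\lambda|_P$ is transcendental over the residue field of $\nu_\infty$. Then $\ord_P$ has the same value group on $K(\lambda)$ as on $K$, namely $3\bZ$. This is impossible, because $[\bC(X):K(\lambda)]=2$.
\end{proof}

\subsection{The bound}

\begin{theorem}\label{thm:lower-reduced}
Equality holds in \eqref{eq:small}. Moreover, $\epsilon=1$, $L^{n-1}\cdot S=s_{n-1}$, and $D_0,\dots,D_{n-1}$ have no common point on $S$. There is a section $t$ of degree $N-2$ with
\[
D_t=S,\qquad\tau=\sigma_0^2t^2,\qquad\bC(X)=K(\lambda,\ tz/\sigma_0^{N-1}).
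\]
\end{theorem}

\begin{proof}
By \eqref{eq:identities}, $\ord_P\tau=\mult_P\Theta$ for horizontal $P$.

\medskip
\noindent\emph{Step 1. The polynomial $h$ is constant.}
Suppose not. Write $h=H(\sigma)/\sigma_0^{d/2}$, where $H\in\bC[x_0,\dots,x_{n-1}]$ is homogeneous of degree $d\geq6$, squarefree and prime to $x_0$. Both $h$ and $H|_{x_0=0}$ have ordinary degree at most $d/6$. So the pair $\bigl(\bA^n,(x_0=0)+\frac6d(H=0)\bigr)$ is lc where $x_0\neq0$, and by inversion of adjunction it is lc along $x_0=0$. Therefore $A_P\geq\mu_P+\frac6d\nu_P(H)$.

We claim that every non-horizontal $P$ satisfies
\[
\ord_P\tau\geq\mu_P+\tfrac6d\,\nu_P(H).
\]
If $A_P\geq2$, then $\ord_P\tau\geq2A_P-2\geq A_P$. If $A_P=1$, then $\nu_P=\ord_Q$ for an irreducible polynomial $Q$. For $Q=x_0$, use Lemma~\ref{lem:principal}. If $Q$ divides $H$, then $\mu_P=0$ and $\ord_Ph=1$, so $\ord_P\tau$ is odd by \eqref{eq:parity}, and hence at least $1$. For any other $Q$ the right side is zero. This proves the claim.

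Thus $D_\tau\geq\Theta+D_0+\frac6dD_{H(\sigma)}$. Intersecting with $L^{n-1}$ gives $(2N-8)L^n\geq2s_{n-1}$, contrary to \eqref{eq:small}.

\medskip
\noindent\emph{Step 2. We have $D_\tau\geq\Theta+2D_0$.}
If $P$ is neither horizontal nor principal, then $A_P\geq\mu_P+1$, so $\ord_P\tau\geq2\mu_P$. If $P$ is principal, then $\mu_P=1$, and \eqref{eq:parity} reads $\epsilon\ord_P\tau\equiv1+\epsilon$. This forces $\epsilon=1$ and $\ord_P\tau$ to be even. So $\ord_P\tau\geq2$ by Lemma~\ref{lem:principal}.

\medskip
\noindent\emph{Step 3. Conclusion.}
By Step~2 and Lemma~\ref{lem:fiber}(4),
\[
(2N-4)L^n\geq L^{n-1}\cdot\Theta\geq2s_{n-1}.
\]
By \eqref{eq:small}, both are equalities. Since $L$ is ample, $D_\tau=\Theta+2D_0$. Also $D_0,\dots,D_{n-1}$ have no common point on $S$, so the sections $\sigma_0,\dots,\sigma_{n-1}$ define a finite surjection $S\to P_{n-1}$.

Some component of $S\cap\Supp D_0$ maps onto $(x_0=0)$. If $P$ is a component of $D_0$ containing it, then the center of $\nu_P$ is $(x_0=0)$, so $P$ is principal. By Step~2, $\epsilon=1$, and so $\Theta=2S$. Now \eqref{eq:square} shows that $\tau$ is the square of a form, which we write as $\sigma_0t$. Then $D_t=S$, and the description of $\bC(X)$ follows from Lemma~\ref{lem:fiber}(1).
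\end{proof}

\section{Examples with the minimal volumes}

\begin{proposition}\label{prop:examples}
The pair $(P_n,\Delta_n)$ lies in $\cS'(n,\Phi)$ and has volume $s_n$. For $n\geq2$, the pair $(X_n,S_n)$ lies in $\cS'(n,\{0,1\})$ and has volume $r_n$, and $S_n$ is a rational variety.
\end{proposition}

\begin{proof}
Put $f_n:=z^2-g_n\in\bC[x_0,\dots,x_{n-1},z]$, with $\deg z=N$. We claim that, away from the origin, $(\bA^{n+1},(f_n=0))$ is lc and has a chain of non-klt centers of dimensions $1,\dots,n$. This is clear for $f_1=z^2-x_0^3$. For $n\geq2$,
\[
f_n=z^2-x_{n-1}^2(x_{n-1}+g_{n-1}).
\]
The normalization of $(f_n=0)$ is the affine space with coordinates $x_0,\dots,x_{n-2}$ and $z_1=z/x_{n-1}$. The conductor is the zero set of $x_{n-1}=z_1^2-g_{n-1}$, which is $(f_{n-1}=0)$. The claim follows by induction, using inversion of adjunction \cite{Kaw07} and (K1).

We take the quotient by $\bG_m$. It is identified with $P_n$ by $x_n=f_n$, so that $z^2=x_n+g_n$. The divisors with nontrivial stabilizer are $x_0=0$ and $z=0$, with stabilizers of orders $3$ and $2$. Hence the quotient boundary is $\Delta_n$, and $(P_n,\Delta_n)$ is lc with a complete flag. Its log canonical divisor has degree $2N-(N-1)-N=1$. Its volume is the inverse of the product of the weights of $x_0,\dots,x_{n-1},z$, which is $s_n$.

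Now let $U\subset\bA^{n+2}$ be the affine cone over $X_n$. Its singular locus lies in $\{z=x_0t=g_n=0\}$, which has codimension two in $U$. So $U$ is normal. The Cartier divisor $(t=0)$ is the hypersurface $(f_n=0)$. As above, away from the origin $(U,(t=0))$ is lc near this divisor and has the required chain of centers. At a singular point with $t\neq0$, the variety $U$ has an analytic equation $y_1y_2=g_n(0,x_1,\dots,x_{n-1})$ with nonzero right side. Such a singularity is canonical.

Since $N-2$ is prime to $6$, the points of $U$ with nontrivial stabilizer lie in $\{z=t=0\}$, in $\{x_0=t=0\}$, or on the $t$-axis. These sets have codimension at least two in $U$. So the quotient pair is $(X_n,S_n)$, and it is lc with a complete flag. By adjunction, $K_{X_n}+S_n\sim_\bQ\cO(1)$, and
\[
\cO(1)^n=\frac{2N\,s_{n-1}}{2\,(N-2)\,N}=r_n.
\]
The normalization of $S_n$ is $P_{n-1}$.
\end{proof}

\section{Uniqueness of the equality pairs}

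\begin{proposition}\label{prop:unique}
Let $(X,B)\in\cS'(n,\Phi)$ have volume $s_n$. Every adapted system defines an isomorphism $X\to P_n$. After a graded automorphism of $\bC[x_0,\dots,x_n]$, this isomorphism takes $B$ to $\Delta_n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:degree}, the sections $\sigma_0,\dots,\sigma_n$ have no common zero and define a birational map. So $X\to P_n$ is a finite birational morphism, hence an isomorphism.

The polar divisor of $j_1$ is both $3D_0$ and $H_0$. Thus $\divisor(\sigma_0)+2B=\frac13H_0$. Since the coefficients of $B$ are standard,
\[
B=\tfrac23H_0+\tfrac12\divisor(Q)
\]
for a homogeneous polynomial $Q$ prime to $x_0$. In the grading by $\deg x_i=2\cdot3^i$, we have $\deg H_0=6$ and $\deg L=1$. The toric boundary $H_0+\sum_{i\geq1}(x_i=0)$ has degree $3N+3$. So $\deg B=3N+4$ and $\deg Q=6N$.

The divisor $Z_{n-1}=(x_n=0)$ has coefficient one. Hence $Q=x_n^2(cx_n+g)$, with $c\in\bC$ and $0\neq g\in\bC[x_0,\dots,x_{n-1}]$ of degree $2N$. The curve $C$ of Notation~\ref{not:fib} is rational with one $G$-point. By Lemma~\ref{lem:curve}(2) it has at least two $B$-points, so $c\neq0$.

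If $n=1$, then $g$ is a multiple of $x_0^3=g_1$. If $n\geq2$, then the face $(x_n=0)$ has volume $s_{n-1}$ by \eqref{eq:chain}, and its boundary is $\frac12\divisor(g)$ where $x_0\neq0$. By induction, after a graded change of $x_0,\dots,x_{n-1}$, the polynomials $g$ and $g_n$ have the same divisor there. They also have the same degree, so they are proportional. Rescaling $x_n$ makes $Q$ proportional to $g_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
Combine Theorem~\ref{thm:lower-standard} with Propositions~\ref{prop:examples} and~\ref{prop:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
Theorem~\ref{thm:lower-reduced} gives the bound, and Proposition~\ref{prop:examples} shows that it is attained. Suppose that $L^n=r_n$, and keep the notation of Section~\ref{sec:reduced}.

The face $V_{n-1}$ has volume $s_{n-1}$, so Proposition~\ref{prop:unique} applies to the residues of $\sigma_0,\dots,\sigma_{n-1}$. Since $\Res_S\sigma_0$ is a multiple of $(dj)^2/\varphi$, the boundary of this face is $\frac12\divisor(\varphi)$ where $x_0\neq0$. The form $F=\varphi\sigma_0^N$ is a homogeneous rational function of degree $2N$ in $\sigma_0,\dots,\sigma_{n-1}$. After a graded change of these sections, it is therefore a constant multiple of $g_n(\sigma_0,\dots,\sigma_{n-1})$. Rescaling $z$ and $t$, we obtain from \eqref{eq:identities}
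\[
z^2+\sigma_0^2t^2=g_n(\sigma_0,\dots,\sigma_{n-1}).
\]
In particular, $z$ is a section.

By Theorem~\ref{thm:lower-reduced}, the sections $\sigma_0,\dots,\sigma_{n-1},t,z$ have no common zero, and their ratios of degree zero generate $\bC(X)$. They define a finite birational morphism $X\to X_n$. It is an isomorphism because $X_n$ is normal, and it takes $S$ to $S_n$. Finally $K_X+B\sim_\bQ\cO(1)\sim_\bQ K_X+S$ and $B\geq S$, so $B=S$.
\end{proof}

\section{Proof of Theorem~\ref{thm:acc}}

In this section, $n\geq2$, $(\mathrm{FG}_n)$ holds, and $\cC$ is $\{0,1\}$ or $\Phi$.

\subsection{Volumes and monomial valuations}

Let $(Y,\Gamma)$ be an $n$-dimensional projective simple normal crossing pair with $\Gamma$ reduced. Let $\Lambda$ be the set of monomial valuations with nonnegative integer weights at the strata of $\Gamma$. It is a finite union of cones $\bN^J$, one for each stratum. Write $|v|$ for the sum of the weights of $v$. For $v=c\ord_E$, put $\alpha_v:=c\,\alpha_E$.

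A section $\sigma$ of $(Y,\Gamma)$ of degree $m$ is locally $f\eta^m$, where $\eta$ generates $\cO_Y(K_Y+\Gamma)$ and $f$ is regular. Then $\alpha_v(\sigma)=v(f)$, which is increasing in the weights of $v$.

Put $\Lambda_\Phi:=\Lambda\setminus\{0\}$, and let $\Lambda_{\{0,1\}}$ be the set of primitive vectors. For $\Sigma\subset\Lambda_\cC$, let $R_\Sigma$ be the graded ring spanned by the sections of $(Y,\Gamma)$ with
\[
\alpha_v(\sigma)\geq\deg\sigma\quad\text{for all }v\in\Sigma.
\]
Let $\vol(\Sigma)$ be its volume. By Dickson's lemma, $R_\Sigma$ is already defined by a finite subset of $\Sigma$. The condition imposed by $r\ord_E$ amounts to giving $E$ the coefficient $1-1/r$. Thus the rings $R_\Sigma$ are exactly the log canonical rings of the pairs $(Y',\Gamma')$, where $Y'\to Y$ is a sequence of blow-ups of strata, and $\Gamma'$ has coefficients in $\cC$ and is supported over $\Gamma$.

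If $\vol(\Sigma)>0$, then by $(\mathrm{FG}_n)$ the ring $R_\Sigma$ is the log canonical ring of a stable pair $(X_\Sigma,B_\Sigma)$ with coefficients in $\cC$. Its log discrepancy function is
\[
a_\Sigma(v)=\min\{\alpha_v(\sigma)/\deg\sigma\mid\sigma\in R_\Sigma\text{ a form of positive degree}\}.
\]
A very general section of divisible degree attains this minimum for all $v\in\Lambda$ at once.

We use the following reduction of Hacon, McKernan and Xu.

\begin{theorem}[{\cite[Theorem~1.3]{HMX14}, \cite[proof of Theorem~1.9]{HMX13}; see also \cite[Section~3]{Fil20}}]\label{thm:hmx}
For every $w>0$ there are finitely many pairs $(Y,\Gamma)$ such that each element of $\Vol(n,\cC)\cap(0,w]$ equals $\vol(\Sigma)$ for one of these pairs and some $\Sigma\subset\Lambda_\cC$.
\end{theorem}

\begin{lemma}\label{lem:continuity}
Let $\vol(\Sigma)>0$ and $\Sigma\subset\Sigma_i$ for $i\geq1$.
\begin{enumerate}
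\item If each $v$ lies in only finitely many of the sets $\Sigma_i\setminus\Sigma$, then $\vol(\Sigma_i)\to\vol(\Sigma)$.
\item If $\Sigma_i$ contains some $v$ with $a_\Sigma(v)<1$, then $\vol(\Sigma_i)<\vol(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $\xi\in R_\Sigma$ of some degree $d$ that vanishes on the centers on $X_\Sigma$ of all components of $\Gamma$. Then $\alpha_v(\xi)\geq|v|$ for all $v$. Suppose that $|v|\geq b>d$ on $\Sigma_i\setminus\Sigma$. If $\sigma\in R_\Sigma$ has degree $m$, then $\sigma\xi^{\lceil m/(b-d)\rceil}\in R_{\Sigma_i}$. So $\vol(\Sigma_i)\geq(1-d/b)^n\vol(\Sigma)$, and we may let $b\to\infty$ with $i$.

(2) Sections of degree $m$ in $R_{\Sigma_i}$ vanish on $X_\Sigma$ to order at least $m(1-a_\Sigma(v))$ along $v$. Subtracting a nonzero effective divisor from a nef and big divisor strictly lowers its volume \cite[Theorem~A]{FKL16}.
\end{proof}

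\subsection{A flag gives an accumulation point}

The following construction extends the iterated weighted blow-ups used for surfaces in \cite{AL19b,Sha26}.

\begin{proposition}\label{prop:flag-acc}
If $(X,B)\in\cS'(n,\cC)$, then $L^n\in\Vol(n,\cC)^{(\omega^{n-1})}$. Moreover, $r_n\in\Vol(n,\{0\})^{(\omega^{n-1})}$.
\end{proposition}

\begin{proof}
Take an adapted system and a log resolution $Y$ of $(X,B+\sum D_{\sigma_k})$. Let $\Gamma$ be the reduced union of the exceptional divisors and the strict transform of $B+\sum D_{\sigma_k}$. The log canonical ring of $(X,B)$ is $R_{\Sigma_0}$ for a finite $\Sigma_0\subset\Lambda_\cC$.

The faces $V_k$ give a point of $Y$ and components $E_1,\dots,E_n$ of $B_Y^{=1}$ through it, such that the component of $E_1\cap\dots\cap E_i$ through this point maps onto $Z_{n-i}$. We work in the cone $\bN^n$ of this point. On it $\alpha_v(\sigma_0)=0$. For $1\leq k\leq n-1$, the function $\alpha_v(\sigma_k)$ is a linear form in $v_{n-k+1},\dots,v_n$ with nonnegative integer coefficients, and the coefficient of $v_{n-k+1}$ is positive. Hence the lexicographic order on $\bar v:=(v_n,\dots,v_2)$ agrees with the lexicographic order on $(\alpha_v(\sigma_1),\dots,\alpha_v(\sigma_{n-1}))$.

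Let $O\subset\bN^{n-1}$ be the set of vectors with first entry at least $7$. Its lexicographic order type is $\omega^{n-1}$. Let $o(c)$ be the position of $c\in O$. Let $\cV\subset\Vol(n,\cC)$ be the set of positive numbers $\vol(\Sigma_0\cup\Sigma)$, where $\Sigma$ runs over finite sets of primitive vectors in $\bN^n$. We claim:
\[
\text{if $\vol(\Sigma_0\cup\Sigma)>0$ and $\bar v\geq c$ for all $v\in\Sigma$, then $\vol(\Sigma_0\cup\Sigma)\in\cV^{(o(c))}$.}
\]

We use induction on $c\in O$. Let $c'<c$ in $O$. For a large prime $p$, let $v^p$ be the primitive vector with first coordinate $p$ and $\overline{v^p}=c'$. For small rational $\delta>0$, the linear form $\ell(v)=\sum_{k=1}^{n-1}\delta^{k-1}\alpha_v(\sigma_k)$ satisfies
\[
7\leq\ell(v^p)<\ell(v)\quad\text{for all }v\in\Sigma.
\]
The formal product $\sigma_0^b\prod_{k=1}^{n-1}\sigma_k^{\delta^{k-1}}$ has degree $2b+6+O(\delta)$. Choose a rational $b\geq0$ such that this degree is larger than $\ell(v^p)$ and at most $\ell(v)$ for all $v\in\Sigma$. A power of the product lies in $R_{\Sigma_0\cup\Sigma}$ and shows that $a_{\Sigma_0\cup\Sigma}(v^p)<1$.

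By Lemma~\ref{lem:continuity}, the numbers $\vol(\Sigma_0\cup\Sigma\cup\{v^p\})$ converge to $\vol(\Sigma_0\cup\Sigma)$ strictly from below. They lie in $\cV^{(o(c'))}$ by induction. So their limit lies in $\cV^{(o(c')+1)}$ for every $c'<c$, which proves the claim. Taking $\Sigma=\emptyset$ gives $L^n\in\cV^{(\omega^{n-1})}$.

Now let $(X,B)=(X_n,S_n)$. It suffices to show that $\cV$ lies in the closure of $\Vol(n,\{0\})$. Let $\Sigma'$ be obtained from $\Sigma_0\cup\Sigma$ by adding all primitive $v\in\Lambda$ with $|v|\geq i$. Then $\vol(\Sigma')\to\vol(\Sigma_0\cup\Sigma)$ as $i\to\infty$. We show that $B_{\Sigma'}=0$.

Suppose that $E$ is a component of $B_{\Sigma'}$. The sections $\sigma\in R_{\Sigma'}$ with $\alpha_E(\sigma)=0$ do not vanish on the center of $E$ on $X_n$, and their ratios generate $\bC(E)$. So this center is a divisor of coefficient one, and $E=S_n$. Take such a $\sigma$ of even degree. The conditions with weights $(i,1)$ along the intersections of $E_1$ with the other components of $\Gamma$ make $\Res_{E_1}\sigma$ a regular pluricanonical form. This is impossible, because $E_1$ is smooth, projective and rational.
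\end{proof}

\subsection{An accumulation point gives a flag}

Fix $(Y,\Gamma)$ and $\delta>0$. For $\vol(\Sigma)>0$, put
\[
\Omega(\Sigma):=\{v\in\Lambda\mid a_\Sigma(v)<1\}.
\]
This set is closed under decreasing the weights. Call $\Sigma$ \emph{saturated} if $\Sigma=\Lambda_\cC\setminus\Omega(\Sigma)$. Replacing $\Sigma$ by $\Lambda_\cC\setminus\Omega(\Sigma)$ does not change $R_\Sigma$. Let $\cK$ be the set of saturated $\Sigma$ with $\vol(\Sigma)\geq\delta$, with the product topology of $2^{\Lambda_\cC}$.

The space $\cK$ is compact, and $\vol$ is continuous on it. Indeed, let $\Sigma_i\in\cK$ converge to $\Sigma$. For large $i$, the set $\Sigma_i$ contains a finite set defining $R_\Sigma$. Then $R_{\Sigma_i}\subset R_\Sigma$, so $\vol(\Sigma)\geq\delta$ and $\Lambda_\cC\setminus\Omega(\Sigma)\subset\Sigma_i$. Hence $\Sigma\in\cK$, and Lemma~\ref{lem:continuity}(1) applies. The same argument shows that $\{\Sigma'\in\cK\mid\Sigma'\supset\Sigma\}$ is open. We write $\cK^{(\beta)}$ for the iterated derived sets of $\cK$.

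\begin{proposition}\label{prop:acc-flag}
If $\Sigma_0\in\cK^{(\omega^{n-1})}$, then $(X_{\Sigma_0},B_{\Sigma_0})$ has a complete flag.
\end{proposition}

\begin{proof}
We count pieces of $\Omega(\Sigma)$ by ordinals, as in the theory of monomial ideals \cite{AP04}, but we weight them by chains of centers.

A \emph{slab} is a subset $u+\bN^I\subset\Omega(\Sigma_0)$ of a cone $\bN^J$, where $I\subset J$. Let $e_I$ be the sum of the basis vectors indexed by $I$. Then $a_{\Sigma_0}(e_I)=0$. Let $c(I)$ be the center of $e_I$ on $X_{\Sigma_0}$. It is a non-klt center if $I\neq\emptyset$, and $c(\emptyset)=X_{\Sigma_0}$. For $I'\subset I$ we have $c(I)\subset c(I')$, because $\alpha_{e_{I'}}\leq\alpha_{e_I}$ on sections.

The \emph{height} of a slab is the largest number of terms in a strictly increasing chain of non-klt centers starting with $c(I)$. It is $0$ if $I=\emptyset$. Call the slab \emph{good} if, for all $\Sigma\supset\Sigma_0$ in $\cK$ and all $I'\subset I$ with $c(I')=c(I)$,
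\[
u+\bN^{I'}\subset\Omega(\Sigma)\quad\Longrightarrow\quad u+\bN^I\subset\Omega(\Sigma).
\]

\medskip
\noindent\emph{Step 1. The slab $u+ke_I+\bN^I$ is good for $k\gg0$.}
Fix $\emptyset\neq I'\subset I$ with $c(I')=c(I)=:Z$. We may assume that $J$ is the union of $I$ and the support of $u$. Expand each section $\sigma\in R_{\Sigma_0}$ as a power series in local equations $y_i$, $i\in J$, at the generic point of the stratum. Let $\sigma_I$ be obtained by setting $y_i=0$ for $i\in I$, and define $\sigma_{I'}$ likewise. Each of them is nonzero exactly when $\sigma$ does not vanish on $Z$.

Let $\nu(\sigma)$ be the order of $\sigma_I$ for the weights $u$, and let $\nu_k(\sigma)$ be the order of $\sigma_{I'}$ for the weights $u+ke_I$. Then
\[
\nu(\sigma)=\sup_{v\in u+\bN^I}\alpha_v(\sigma),\qquad
\nu_k(\sigma)=\sup_{v\in u+ke_I+\bN^{I'}}\alpha_v(\sigma).
\]
Both induce valuations of $\bC(Z)$. For each fixed $\sigma$ not vanishing on $Z$, the initial forms for $\nu$ and $\nu_k$ coincide when $k$ is large. We show that $\nu_k=\nu$ for $k$ beyond a bound independent of $\sigma$.

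The valuation $\nu$ of $\bC(Z)$ is the restriction of a monomial valuation with integer weights on a stratum of $\Gamma$. So it is trivial or a multiple of a divisorial valuation. Its valuation ring is therefore the localization of a finitely generated algebra $R\subset\bC(Z)$ at a principal prime $(f)$, possibly zero. Choose elements of $R$ giving a transcendence basis of $R/(f)$.

For large $k$, the initial forms for $\nu$ and $\nu_k$ coincide on these elements, on generators of $R$, on $f$ if it is nonzero, and on one fixed section of positive degree not vanishing on $Z$. Then $\nu_k\geq0$ on $R$. Its center contains $f$ and has the same dimension as $(f)$, so it equals $(f)$. Hence $\nu_k=\nu$ on $\bC(Z)$, and then on all sections not vanishing on $Z$. On the remaining sections both are infinite.

Now let $u+ke_I+\bN^{I'}\subset\Omega(\Sigma)$. A very general $\sigma\in R_\Sigma$ of divisible degree $m$ has $\nu_k(\sigma)\leq m-1$. So $\nu(\sigma)\leq m-1$, which gives $u+\bN^I\subset\Omega(\Sigma)$. This proves Step~1.

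The complement of $u+ke_I+\bN^I$ in $u+\bN^I$ is a finite union of slabs with smaller index sets. By induction on $|I|$, every slab is a finite union of good slabs of at most the same height.

\medskip
\noindent\emph{Step 2. An ordinal invariant.}
A downward closed subset of $\bN^J$ is a finite union of sets $u+\bN^I$. So for $\Sigma\supset\Sigma_0$ in $\cK$, the set $\Omega(\Sigma)$ is a finite union of good slabs. To such a presentation, with $b_i$ slabs of height $i$, assign the ordinal
\[
\omega^{n-1}b_n+\dots+\omega\,b_2+b_1.
\]
Let $\rho(\Sigma)$ be the least ordinal obtained in this way.

Let $\Sigma_i\to\Sigma$ in $\cK$, with $\Sigma_i\neq\Sigma$. We claim that $\rho(\Sigma_i)<\rho(\Sigma)$ for large $i$. Take an optimal presentation of $\Omega(\Sigma)$. For large $i$ we have $\Sigma_i\supsetneq\Sigma$, and $\Sigma_i\setminus\Sigma\subset\Omega(\Sigma)$ avoids the finitely many slabs of height $0$, which are points. So some slab of positive height is not contained in $\Omega(\Sigma_i)$.

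The intersection of any such slab $u+\bN^I$ with $\Omega(\Sigma_i)$ is a finite union of slabs $u'+\bN^{I'}$ with $u'\geq u$ and $I'\subset I$. For these, $u+\bN^{I'}\subset\Omega(\Sigma_i)$, so goodness gives $c(I')\neq c(I)$. They therefore have smaller height. Decomposing them into good slabs proves the claim.

By transfinite induction, $\rho(\Sigma)\geq\beta$ whenever $\Sigma\supset\Sigma_0$ lies in $\cK^{(\beta)}$. So $\rho(\Sigma_0)\geq\omega^{n-1}$, and some slab has height $n$. A strictly increasing chain of $n$ non-klt centers is a complete flag.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
Let $x\in\Vol(n,\cC)^{(\omega^{n-1})}$. Then $x>0$, since $\Vol(n,\cC)$ is well ordered. Derived sets commute with finite unions. So by Theorem~\ref{thm:hmx}, $x\in\vol(\cK)^{(\omega^{n-1})}$ for some $(Y,\Gamma)$ and $\delta=x/2$. Since $\cK$ is compact and $\vol$ is continuous, transfinite induction gives $\vol(\cK)^{(\beta)}\subset\vol(\cK^{(\beta)})$ for all $\beta$. By Proposition~\ref{prop:acc-flag}, $x$ is the volume of a pair in $\cS'(n,\cC)$. The converse is Proposition~\ref{prop:flag-acc}.

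Theorems~\ref{thm:reduced} and~\ref{thm:standard} now show that the minimum of $\Vol(n,\cC)^{(\omega^{n-1})}$ is $r_n$ for $\cC=\{0,1\}$ and $s_n$ for $\cC=\Phi$. Finally, $\Vol(n,\{0\})\subset\Vol(n,\{0,1\})$, and $r_n\in\Vol(n,\{0\})^{(\omega^{n-1})}$ by Proposition~\ref{prop:flag-acc}.
\end{proof}

\end{document}
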